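\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{rems}[Thm]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MA}{\mathrm{MA}}

\begin{document}
\title[No Finite Irreducible Representations]{Inner Quasidiagonal C*-Algebras with No Finite Irreducible Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
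We construct, in ZFC, a unital nuclear inner quasidiagonal C*-algebra with a faithful trace whose image in every irreducible representation is properly infinite. This answers a question of Blackadar and Kirchberg, who proved that a separable inner quasidiagonal C*-algebra has a separating family of quasidiagonal irreducible representations. We also construct an inner quasidiagonal type I algebra of density $\aleph_1$ with no finite prime quotient, and we show that for algebras whose pure state space has the countable chain condition, the extension of the Blackadar--Kirchberg theorem to density $\kappa$ is equivalent to Martin's axiom at $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

The strong NF algebras of Blackadar and Kirchberg \cite{BK1} are the separable C*-algebras which can be assembled from finite-dimensional ones along asymptotically multiplicative complete order embeddings. In \cite{BK2} they were identified as the separable nuclear C*-algebras with the following property.

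\begin{Def}\label{IQD}
A C*-algebra $A$ is \emph{inner quasidiagonal} if, given a finite set $F\subseteq A$ and $\epsilon>0$, one can find a representation $\pi$ of $A$ and a projection $P\in\pi(A)''$ of finite rank with
$$\|[P,\pi(a)]\|<\epsilon\quad\text{and}\quad\|P\pi(a)P\|>\|a\|-\epsilon\qquad(a\in F).$$
\end{Def}

A representation $\pi$ on a possibly nonseparable Hilbert space is \emph{quasidiagonal} if there is a net of finite-rank projections which converges strongly to $1$ and asymptotically commutes in norm with each $\pi(a)$. In this case $\pi(A)$ is stably finite. The main theorem of \cite{BK3} says that a \emph{separable} C*-algebra is inner quasidiagonal exactly when its quasidiagonal irreducible representations separate its points.

Whether this holds for all C*-algebras is left open in \cite[\S5]{BK3}. It is pointed out in \cite[4.3]{BK3} that the proof is unlikely to extend, because it resembles the proof that separable prime C*-algebras are primitive, and Weaver \cite{Weaver} showed that this fails without separability. There are now several kinds of prime C*-algebras which are not primitive \cite{Katsura,AT}, including an AF algebra with a faithful factor representation \cite{Fac}. Failure of primitivity does not by itself decide the question, however. For instance, every representation of an AF algebra is quasidiagonal.

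Our main result shows that the conclusion of the Blackadar--Kirchberg theorem can fail for every irreducible representation at once, even in the presence of a faithful trace. No additional set-theoretic axiom is needed.

\begin{Thm}\label{MThm}
There is a unital nuclear inner quasidiagonal C*-algebra $A$, of density at most $2^{\aleph_0}$, such that
\begin{enumerate}
\item[(a)] $A$ has exactly one tracial state, and this state is faithful;
\item[(b)] $\pi(A)$ is properly infinite for every irreducible representation $\pi$ of $A$.
\end{enumerate}
Moreover, $A$ is the closure of a directed union of primitive strong NF algebras.
\end{Thm}

A separable unital C*-algebra with a tracial state always has a stably finite primitive quotient, namely its image in the representation given by an extreme trace. This elementary fact therefore also depends on separability:

\begin{Cor}
A unital nuclear inner quasidiagonal C*-algebra with a faithful tracial state need not have a finite primitive quotient. In particular, it need not have any quasidiagonal irreducible representation.
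\end{Cor}

One might try to save the theorem by passing to factor representations, or by restricting the class of algebras. The last two sections address this:
\begin{enumerate}
\item[1.] There is an inner quasidiagonal \emph{type I} C*-algebra of density $\aleph_1$ all of whose nonzero prime quotients contain an infinite projection (Theorem \ref{TypeI}). So factor representations do not help, and the theorem already fails at the first uncountable cardinal.
\item[2.] The theorem holds for all C*-algebras of density at most $\kappa$ whose pure state space has the countable chain condition if and only if Martin's axiom holds at $\kappa$ (Theorem \ref{MAThm}).
\end{enumerate}

All of these are results about nonseparable algebras. They do not settle the central problem of \cite{BK1}, whether every separable stably finite nuclear C*-algebra is quasidiagonal. Lin \cite{Lin} has announced a solution of that problem in the unital simple case; we do not use it.

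\section{Outline of the Proof}

Let $B=\bigotimes_{\xi<\omega_1}\M_2$, let $\tau$ be its unique tracial state, and let $R$ be the II$_1$ factor generated by $B$ in the GNS representation of $\tau$. For $S\subseteq\omega_1$, write $B_S$ for the tensor product of the factors indexed by $S$, and $R_S$ for its weak closure. We identify an ordinal with the set of its predecessors.

We will find an index set $\cT$ of cardinality at most $2^{\aleph_0}$ and, for each $T\in\cT$, projections $q_n^T\in B$ and $e_n^T\in R$ $(n\geq1)$ and elements $s_1^T,s_2^T\in R$. The algebra $A$ will be the C*-subalgebra of $R$ generated by $B$ and all the $e_n^T$ and $s_i^T$. Omitting the superscript when $T$ is fixed, the construction will give:
\begin{enumerate}
\item[(i)] $e_n=(1-q_n)e_{n+1}$ for all $n$. In particular the $e_n$ increase, and $e_n\leq 1-q_m$ for $m\geq n$.
\item[(ii)] $s_i^*s_j=\delta_{ij}(1-e_2)$, and $s_ie_n\in C^*(B,e_1,e_2,\dots)$ for all $n$.
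\item[(iii)] In every unital representation $\pi$ of $A$, the strong limit $z_T$ of the sequence $(\pi(e_n^T))$ is central in $\pi(A)''$.
\item[(iv)] For each pure state $\phi$ of $B$ there is a $T\in\cT$ with $\lim_n\phi(q_n^T)=1$.
\item[(v)] $A$ is the closure of a directed union of separable nuclear C*-subalgebras, each of which has a faithful quasidiagonal irreducible representation.
\end{enumerate}

We show here that these properties imply Theorem \ref{MThm}. The main point is the following observation about a unital representation $\pi$ of $A$:
\begin{equation}\label{dense}
\text{if $z_T=1$ for every $T\in\cT$, then $\pi(A)''=\pi(B)''$.}
\end{equation}
Indeed, (i) gives $e_n=(1-q_n)\cdots(1-q_{m-1})e_m$ for $m>n$. Since $\pi(e_m)\to1$ strongly, $\pi(e_n)$ is the strong limit of the operators $\pi((1-q_n)\cdots(1-q_{m-1}))$, so it belongs to $\pi(B)''$. By (ii), so does $\pi(s_i)=\lim_m\pi(s_ie_m)$.

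To prove (b), let $\pi$ be irreducible. Each $z_T$ is $0$ or $1$ by (iii). Suppose that all of them are $1$. Then $\pi|_B$ is irreducible by \eqref{dense}, so a unit vector $\zeta$ defines a pure state $\phi$ of $B$. Take $T$ as in (iv). For each $n$,
$$\langle\pi(e_n^T)\zeta,\zeta\rangle\leq\lim_m\phi(1-q_m^T)=0,$$
which contradicts $z_T=1$. Hence $z_T=0$ for some $T$. Then $\pi(e_2^T)=0$, and by (ii) the operators $\pi(s_1^T)$ and $\pi(s_2^T)$ are isometries with orthogonal ranges.

To prove (a), note first that $\tau$ is faithful on $A\subseteq R$. Let $\sigma$ be any tracial state of $A$, with GNS representation $\pi$. By (ii) and (iii), the elements $\pi(s_i^T)(1-z_T)$ are two isometries with orthogonal ranges in the finite von Neumann algebra $\pi(A)''(1-z_T)$. Thus $z_T=1$ for all $T$, and $\pi(A)''=\pi(B)''$. The latter is a factor, because it is finite and $B$ has only one tracial state. So every tracial state of $A$ is extreme, and there is only one.

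Finally, (v) shows that $A$ is nuclear, and the subalgebras in (v) are primitive and are strong NF by \cite[1.3]{BK3}. Let $D$ be one of them, and $\rho$ a faithful quasidiagonal irreducible representation of $D$. There is an irreducible representation $\pi$ of $A$ whose restriction to $D$ contains $\rho$. Every finite-rank projection on the space of $\rho$ lies in $\pi(A)''$, so Definition \ref{IQD} is satisfied for finite subsets of $D$. By density, $A$ is inner quasidiagonal.

\section{Tests for Pure States}

In this section we obtain property (iv). We must do so with sequences $(q_n^T)$ which, for different $T$, eventually involve different tensor factors of $B$. This is what will give (iii) and (v).

\begin{Def}
A \emph{test} is a sequence $T=(F_n,q_n)_{n\geq1}$, where the $F_n$ are pairwise disjoint finite subsets of $\omega_1$ and $q_n\in B_{F_n}$ is a nonzero projection, such that
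$$\tau(q_1)\leq\tfrac14\quad\text{and}\quad\tau(q_{n+1})\leq\tfrac14\tau(q_n).$$
The \emph{support} of $T$ is $\bigcup_nF_n$. We say that $T$ \emph{catches} a state $\phi$ of $B$ if $\phi(q_n)\to1$.
\end{Def}

Two sets are \emph{almost disjoint} if their intersection is finite. We will use the following known facts.

\begin{rems}\label{facts}
(i) Pure states can be excised \cite[2.2]{AAP}. That is, if $\phi$ is a pure state of a C*-algebra $D$, $K\subseteq D$ is finite and $\eta>0$, there is a positive contraction $h\in D$ with $\phi(h)=1$ and $\|hah-\phi(a)h^2\|<\eta$ for $a\in K$.

\smallskip\noindent
(ii) Let $\psi$ be any state of $D$, with cyclic vector $\zeta_\psi$, and let $h$ be a positive contraction with $\psi(h)\geq1-\eta$. Then $\|\zeta_\psi-\pi_\psi(h)\zeta_\psi\|\leq\sqrt\eta$. Consequently, if $\|a\|\leq1$ and $|\lambda|\leq1$,
\begin{equation}\label{est}
|\psi(a)-\lambda|\leq\|hah-\lambda h^2\|+4\sqrt\eta\,.
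\end{equation}
Together with (i), this gives the following. If $Y$ is a set of pure states with $\sup_{\psi\in Y}\psi(h)=\|h\|$ for every $h\geq0$, then $Y$ is weak* dense in the pure state space $P(D)$.

\smallskip\noindent
(iii) Let $\mathfrak b$ be the least cardinality of a set of functions $\N\to\N$ which is not eventually dominated by a single function. The base tree theorem of Balcar, Pelant and Simon (\cite{BPS}; see also \cite[\S6]{Blass}) provides a family $\cP$ of infinite subsets of $\N$ with these properties:
\begin{itemize}
\item under reverse inclusion modulo finite sets, $\cP$ is a tree, whose height is a cardinal $\mathfrak h\leq\mathfrak b$;
\item incomparable members of $\cP$ are almost disjoint;
\item every infinite subset of $\N$ contains a member of $\cP$.
\end{itemize}
In particular, each member of $\cP$ has fewer than $\mathfrak b$ predecessors. Also, every infinite subset of $\N$ contains $2^{\aleph_0}$ members of $\cP$, since it contains an almost disjoint family of that size.
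\end{rems}

The first half of the next proof is the reflection argument for pure states used by Akemann and Weaver \cite{AW}.

\begin{Lem}\label{block}
Let $\phi$ be a pure state of $B$, let $\gamma<\omega_1$, and let $m\geq1$. There are a finite set $G\subseteq\omega_1\setminus\gamma$ and a projection $r\in B_G$ with $\tau(r)=4^{-m}$ and $\phi(r)>1-1/m$.
\end{Lem}

\begin{proof}
For $\beta<\omega_1$ the algebra $B_\beta$ is separable, and each element of $B$ lies in some $B_\beta$. We can therefore choose $\gamma=\gamma_0<\gamma_1<\cdots<\omega_1$ with the following property. For each $a$ in a countable dense subset of the unit ball of $B_{\gamma_k}$, and each $l\geq1$, the algebra $B_{\gamma_{k+1}}$ contains a positive contraction $h$ with $\phi(h)=1$ and $\|hah-\phi(a)h^2\|<1/l$. Put $\delta=\sup_k\gamma_k$. If $\phi|_{B_\delta}$ is the average of two states, both take the value $1$ at each of these elements $h$, so both equal $\phi|_{B_\delta}$ by \eqref{est}. Thus $\phi|_{B_\delta}$ is pure.

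It follows that $\phi=\phi|_{B_\delta}\otimes\psi$ for a state $\psi$ of $B_{\omega_1\setminus\delta}$, and $\psi$ is pure because $\phi$ is. Take a projection $r_0$ of trace $4^{-m}$ supported on a finite subset of $\omega_1\setminus\delta$. Since $B_{\omega_1\setminus\delta}$ is simple, $\pi_\psi(r_0)\neq0$. Kadison's transitivity theorem gives a unitary $u\in B_{\omega_1\setminus\delta}$ with $\psi(u^*r_0u)=1$. Now let $r=v^*r_0v$, where $v$ is a finitely supported unitary in $B_{\omega_1\setminus\delta}$ sufficiently close to $u$.
\end{proof}

The next proposition is the main combinatorial step. Its proof adapts the almost disjoint refinement method of Balcar, Do\v{c}k\'alkov\'a and Simon \cite{BDS}.

\begin{Prop}\label{tests}
There is a set $\cT$ of at most $2^{\aleph_0}$ tests, with pairwise almost disjoint supports, such that every pure state of $B$ is caught by a member of $\cT$.
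\end{Prop}

\begin{proof}
For each countable limit ordinal $\delta$, fix ordinals $0=\delta_1<\delta_2<\cdots$ with supremum $\delta$. A \emph{$\delta$-array} consists of an infinite set $N\subseteq\N$, a strictly increasing function $m:N\to\{1,2,\dots\}$, and pairs $(G_{n,j},r_{n,j})$ for $n\in N$ and $j\in\N$, such that for each $n\in N$:
\begin{itemize}
\item the $G_{n,j}$ $(j\in\N)$ are pairwise disjoint finite subsets of $[\delta_n,\delta_{n+1})$;
\item $r_{n,j}\in B_{G_{n,j}}$ is a projection of trace $4^{-m(n)}$.
\end{itemize}
A \emph{transversal} of the array is obtained by choosing an infinite set $X\subseteq N$ and a function $j:X\to\N$, and listing the pairs $(G_{n,j(n)},r_{n,j(n)})$, $n\in X$, in increasing order of $n$. A transversal is a test. Its support is contained in $\delta$ and has finite intersection with each smaller ordinal. Hence transversals belonging to different $\delta$ have almost disjoint supports.

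We first show that for each pure state $\phi$ there is an array all of whose transversals catch $\phi$. By Lemma \ref{block}, we can choose pairs $(G'_{m,j},r'_{m,j})$, by recursion in the lexicographic order of the indices $(m,j)$, so that each $G'_{m,j}$ lies above all the earlier sets and
$$r'_{m,j}\in B_{G'_{m,j}},\qquad\tau(r'_{m,j})=4^{-m},\qquad\phi(r'_{m,j})>1-1/m.$$
The ordinals $\gamma_m=\sup\bigcup_jG'_{m,j}$ are limit ordinals and are strictly increasing. Let $\delta$ be their supremum, and define $n(m)$ by $\delta_{n(m)}<\gamma_m\leq\delta_{n(m)+1}$. The sequence $n(m)$ is nondecreasing and unbounded. For each $m$, all but finitely many of the $G'_{m,j}$ are contained in $[\delta_{n(m)},\delta_{n(m)+1})$. Discard the exceptions, and keep an infinite set of indices $m$ on which $n(m)$ is injective. After reindexing, this is a $\delta$-array of the required kind.

It now suffices, for fixed $\delta$, to choose one transversal of each $\delta$-array so that the supports are pairwise almost disjoint. There are at most $2^{\aleph_0}$ such arrays. By \ref{facts}(iii) we can assign to each array $\mathbf a$ a set $X_{\mathbf a}\in\cP$ contained in its index set $N$, in such a way that $\mathbf a\mapsto X_{\mathbf a}$ is injective. We choose a transversal of $\mathbf a$ indexed by $X_{\mathbf a}$, with support $S_{\mathbf a}$, by recursion on the level of $X_{\mathbf a}$ in the tree $\cP$.

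Consider an array $\mathbf a$, with sets $G_{n,j}$. There are fewer than $\mathfrak b$ arrays $\mathbf c$ for which $X_{\mathbf c}$ is a strict predecessor of $X_{\mathbf a}$, and for these $S_{\mathbf c}$ has been chosen. Since $S_{\mathbf c}\cap[\delta_n,\delta_{n+1})$ is finite, there is a function $f_{\mathbf c}:X_{\mathbf a}\to\N$ such that $G_{n,j}\cap S_{\mathbf c}=\emptyset$ for $j\geq f_{\mathbf c}(n)$. Choose $j:X_{\mathbf a}\to\N$ eventually dominating every $f_{\mathbf c}$, and take the corresponding transversal. Then $S_{\mathbf a}$ is almost disjoint from each of these $S_{\mathbf c}$.

If instead $X_{\mathbf a}$ and $X_{\mathbf c}$ are incomparable, they are almost disjoint. Then $S_{\mathbf a}\cap S_{\mathbf c}$ meets only finitely many of the intervals $[\delta_n,\delta_{n+1})$, so it is finite. Let $\cT$ consist of all the chosen transversals, for all $\delta$.
\end{proof}

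\section{Constructing the Algebra}

Fix for the moment a test $T=(F_n,q_n)$ with support $S$, and write
$$S_{<N}=\bigcup_{n<N}F_n,\qquad S_{\geq N}=\bigcup_{n\geq N}F_n.$$
The $q_n$ commute, so we may define projections
$$e_N=\prod_{n\geq N}(1-q_n)\in R_{S_{\geq N}},\qquad p_N=e_{N+1}-e_N=q_Ne_{N+1},$$
the product converging strongly. Since $\sum_n\tau(q_n)<\infty$, the $e_N$ increase strongly to $1$ in $R$.

We have $2\tau(q_{n+1})\leq\frac12\tau(q_n)\leq\tau(q_n(1-q_{n+1}))$. The matrix algebra $B_{F_n\cup F_{n+1}}$ therefore contains partial isometries $v_{n,1},v_{n,2}$ with
$$v_{n,i}^*v_{n,j}=\delta_{ij}q_{n+1},\qquad v_{n,i}v_{n,i}^*\leq q_n(1-q_{n+1}).$$
They commute with $e_{n+2}$. Thus the elements $w_{n,i}=v_{n,i}e_{n+2}$ satisfy
$$w_{n,i}^*w_{n,j}=\delta_{ij}p_{n+1},\qquad w_{n,i}w_{n,i}^*\leq p_n.$$
As the $p_n$ are mutually orthogonal, the sums $s_i=\sum_{n\geq1}w_{n,i}$ converge strongly in $R_S$, and
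\begin{equation}\label{rel}
s_i^*s_j=\delta_{ij}(1-e_2),\qquad s_ie_N=\sum_{n<N-1}w_{n,i},\qquad e_Ns_i=\sum_{n<N}w_{n,i}.
\end{equation}
Let $D_T\subseteq R_S$ be the C*-algebra generated by $B_S$, the $e_N$, and $s_1,s_2$.

For each $N$, the sequence $(F_n,q_n)_{n\geq N}$ is again a test. Applying the construction to it, with the same $v_{n,i}$, gives an algebra $D_T^{(N)}\subseteq R_{S_{\geq N}}$. It is generated by $B_{S_{\geq N}}$, the $e_M$ with $M\geq N$, and the elements $s_i^{(N)}=\sum_{n\geq N}w_{n,i}$. Both $s_i-s_i^{(N)}$ and the $e_M$ with $M<N$ belong to $C^*(B_S,e_N,e_{N+1})$. Hence
\begin{equation}\label{tail}
D_T=C^*\big(B_{S_{<N}},D_T^{(N)}\big).
\end{equation}

\begin{Lem}\label{gadget}
The $e_N$ form an approximate unit for an AF ideal $I_T$ of $D_T$. The algebra $D_T$ is separable and nuclear, and satisfies the UCT.
\end{Lem}

\begin{proof}
The projection $e_N$ commutes with $B_{S_{<N}}$, so $C_N=B_{S_{<N}}e_N$ is a matrix algebra with unit $e_N$. Since $e_N=(1-q_N)e_{N+1}$, we have $C_N\subseteq C_{N+1}$. Let $I_T$ be the closure of $\bigcup_NC_N$. It is invariant under multiplication by each $B_{S_{<N}}$, hence by $B_S$. It contains the $w_{n,i}$, so by \eqref{rel} it is also invariant under multiplication by the $s_i$ on either side. Thus $I_T$ is an ideal.

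The images of $s_1$ and $s_2$ in $D_T/I_T$ are isometries with orthogonal ranges. They commute with the image of $B_S$, because $s_i-s_i^{(N)}\in I_T$ and $s_i^{(N)}$ commutes with $B_{S_{<N}}$. So $D_T/I_T$ is a quotient of $B_S\otimes\cE_2$, where $\cE_2$ is the universal C*-algebra generated by two isometries with orthogonal ranges. The only nontrivial ideal of $\cE_2$ is a copy of $\cK$, and the quotient by it is $\cO_2$ \cite{Cuntz}. Since $B_S$ is UHF, the only nonzero quotients of $B_S\otimes\cE_2$ are itself and $B_S\otimes\cO_2$. These lie in the bootstrap class, which is closed under extensions \cite[22.3]{BlK}.
\end{proof}

Now take $\cT$ from Proposition \ref{tests}, carry out this construction for every $T\in\cT$, and let $A\subseteq R$ be the C*-algebra generated by $B$ and the $D_T$. Its density is at most $2^{\aleph_0}$. Property (i) of Section 2 holds by definition, (ii) follows from \eqref{rel}, and (iv) holds by the choice of $\cT$.

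For (iii), let $\pi$ be a unital representation of $A$, and let $T\in\cT$ have support $S$. By Lemma \ref{gadget}, $z_T$ is the support projection of the ideal $\pi(I_T)$ of $\pi(D_T)$, so it commutes with $\pi(D_T)$. It also commutes with $\pi(B_{\omega_1\setminus S})$, since each $e_N^T$ lies in $R_S$. Hence it commutes with $\pi(B)$. Let $T'\neq T$ have support $S'$, and choose $N$ with $S'_{\geq N}\cap S=\emptyset$. Then $D_{T'}^{(N)}$ commutes with every $e_M^T$, and \eqref{tail} shows that $z_T$ commutes with $\pi(D_{T'})$. This proves (iii).

For (v), let $\cS\subseteq\cT$ be finite, and let $W\subseteq\omega_1$ be a countably infinite set containing the support $S^T$ of each $T\in\cS$. Let $D$ be the C*-algebra generated by $B_W$ and the $D_T$, $T\in\cS$. The algebras obtained in this way are separable, and form a directed family with dense union in $A$. Choose $N$ so that the sets $S^T_{\geq N}$, $T\in\cS$, are pairwise disjoint, and let $W'$ be the complement of their union in $W$. By \eqref{tail}, $D$ is generated by $B_{W'}$ and the $D_T^{(N)}$. These lie in different tensor factors of $R_W$, so
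$$D\cong B_{W'}\otimes\bigotimes_{T\in\cS}D_T^{(N)},$$
with the minimal tensor product. By Lemma \ref{gadget}, $D$ is nuclear and satisfies the UCT. The theorem of Tikuisis, White and Winter \cite{TWW} says that a separable nuclear UCT algebra with a faithful tracial state is quasidiagonal, so $D$ is quasidiagonal.

The algebra $D$ is weakly dense in the II$_1$ factor $R_W$. It is therefore prime, and it has no nonzero projection $p$ with $pDp=\C p$. Being separable and prime, $D$ has a faithful irreducible representation $\rho$, and $\rho(D)$ contains no nonzero compact operator. A faithful representation of a separable quasidiagonal C*-algebra with this last property is quasidiagonal, by Voiculescu's theorem \cite[7.2.5]{BO}. This proves (v), and with it Theorem \ref{MThm}.

\begin{rem}
The algebra $A$ is finite and has a faithful II$_1$ factor representation, so by (b) it is prime but not primitive. That the kernel of a factor representation can fail to be primitive was shown in \cite{Fac}. In the present example, no primitive ideal containing that kernel even has a finite quotient algebra. We do not know whether the density in Theorem \ref{MThm} can be lowered to $\aleph_1$ in ZFC.
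\end{rem}

\section{Type I Examples}

A unital quasidiagonal C*-algebra has a tracial state, and hence a finite factor representation. Without a unit, even the factor representations can all be infinite. We begin with a simpler construction, which will be used again in Section 6. Recall that a C*-algebra is of type I if each nonzero quotient contains a nonzero abelian element, i.e.\ a positive element generating a commutative hereditary subalgebra.

Let $X$ be a nonempty compact Hausdorff space and $\kappa$ an infinite cardinal. Suppose that $g_\alpha:X\to[0,1]$, $\alpha<\kappa$, are continuous functions such that
\begin{equation}\label{cover}
\text{the sets $Z_\alpha=g_\alpha^{-1}(0)$ are nowhere dense, and their union is $X$.}
\end{equation}
Let $\zeta_0,\zeta_1,\dots$ be the standard basis of $\ell^2$, let $V$ be the unilateral shift, and let $J=C(X,\cK(\ell^2))$. Define diagonal operators by
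$$d_\alpha(x)\zeta_k=\max(0,1-kg_\alpha(x))\,\zeta_k.$$
The field $d_\alpha$ is self-adjoint, bounded and strongly continuous, so it is a multiplier of $J$. Let $E$ be the C*-algebra of multipliers generated by $J$ and the $Vd_\alpha$. For $x\in X$, let $\pi_x$ be evaluation at $x$. The $\pi_x$ are pairwise inequivalent irreducible representations of $E$. Up to equivalence, they are all the irreducible representations which do not annihilate $J$.

\begin{Prop}\label{field}
The algebra $E$ is inner quasidiagonal and of type I. For each $x\in X$, $\pi_x(E)$ is the Toeplitz algebra $C^*(V)$. In particular, every quasidiagonal irreducible representation of $E$ annihilates $J$.
\end{Prop}

\begin{proof}
The operator $Vd_\alpha(x)$ equals $V$ if $x\in Z_\alpha$, and has finite rank otherwise. Since the $Z_\alpha$ cover $X$, it follows that $\pi_x(E)=C^*(V)$ for every $x$.

For $k\geq1$, the $k$th and $(k+1)$st diagonal entries of $d_\alpha(x)$ differ by at most $g_\alpha(x)$, and they are equal unless $g_\alpha(x)<1/k$. So they differ by at most $1/k$, uniformly in $x$, and $[V,d_\alpha]\in J$. The $d_\alpha$ commute with each other, and $V$ is unitary modulo $J$. Hence $E/J$ is commutative, and $E$ is of type I.

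Let $a_1,\dots,a_n$ belong to the dense *-subalgebra of $E$ generated by $J$ and the $Vd_\alpha$, and let $\epsilon>0$. Only finitely many $\alpha$ are involved. On the complement $U$ of the corresponding sets $Z_\alpha$, every $\pi_x(a_j)$ is compact. The set $U$ is dense and $x\mapsto\|\pi_x(a_j)\|$ is lower semicontinuous. So there is a finite set $Y\subseteq U$ with $\max_{x\in Y}\|\pi_x(a_j)\|>\|a_j\|-\epsilon$ for all $j$. Put $\pi=\bigoplus_{x\in Y}\pi_x$. Then $\pi(E)''$ is the direct sum of $|Y|$ copies of $\mathcal B(\ell^2)$, and the $\pi(a_j)$ are compact. A sufficiently large finite-rank projection in $\pi(E)''$ satisfies Definition \ref{IQD}.
\end{proof}

For example, one may take $X=[0,1]$ and the functions $x\mapsto|x-t|$, $t\in[0,1]$. This already answers the question of \cite{BK3} as it was posed. But $E$ has many characters, and more is needed to remove all finite representations.

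\begin{Thm}\label{TypeI}
There is an inner quasidiagonal type I C*-algebra of density $\aleph_1$ in which every nonzero prime quotient contains an infinite projection. It has no nonzero quasidiagonal factor representation.
\end{Thm}

\begin{proof}
Let $L$ be the one-point compactification of the discrete space $\omega_1$, and let $X=L^{\N}$, a compact space of weight $\aleph_1$. For $\alpha<\omega_1$, put
$$g_\alpha(x)=\sum_{n\geq1,\ x_n=\alpha}2^{-n}.$$
This function is continuous because $\alpha$ is isolated in $L$. Its zero set consists of the sequences which omit $\alpha$, and is nowhere dense. Every sequence omits some $\alpha$, so \eqref{cover} holds. The resulting algebra $E$ has density at most $\aleph_1$.

Let $e\in J$ be the constant field equal to the projection onto $\C\zeta_0$, so that $eEe=C(X)e$. Let $A_0$ be the inductive limit of the tensor powers $E^{\otimes n}$ under the embeddings $a\mapsto a\otimes e$. Inner quasidiagonality passes to minimal tensor products and to inductive limits with injective connecting maps \cite[6.1, 5.3]{BK3}. Hence $A_0$ is inner quasidiagonal.

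For fixed $n$, the closure $H_n$ of $\bigcup_mE^{\otimes n}\otimes(eEe)^{\otimes m}$ is a hereditary subalgebra of $A_0$, and
$$H_n\cong E^{\otimes n}\otimes C(X^\N).$$
It is of type I, and $\bigcup_nH_n$ is dense in $A_0$. In any nonzero quotient of $A_0$, the image of some $H_n$ is nonzero, and so contains a nonzero abelian element. Thus $A_0$ is of type I.

In a prime C*-algebra, a nonzero abelian element is a multiple of a minimal projection, and the algebra is then primitive. So every nonzero prime quotient of $A_0$ has the form $\pi(A_0)$ with $\pi$ irreducible. Choose $n$ with $\pi(E^{\otimes n})\neq0$. The restriction of $\pi$ to the hereditary subalgebra
$$H_{n+1}\cong E^{\otimes n}\otimes E\otimes C(X^\N)$$
is irreducible on its essential subspace. It is therefore equivalent there to a tensor product $\rho\otimes\sigma\otimes\chi$ of irreducible representations. The choice of $n$ gives $\sigma(e)\neq0$, so $\sigma$ is equivalent to some $\pi_x$. The type I algebra $\rho(E^{\otimes n})$ contains a rank-one projection $p$. By Proposition \ref{field}, $\pi(A_0)$ contains a copy of $p\otimes C^*(V)$, and hence an infinite projection.

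The last assertion follows because the kernel of a factor representation is prime. Finally, the density of $A_0$ is at most $\aleph_1$, and $A_0$ is not separable by \cite[1.2]{BK3}.
\end{proof}

\section{Martin's Axiom}

A topological space has the \emph{countable chain condition}, or is \emph{ccc}, if every family of pairwise disjoint nonempty open sets is countable. We use Martin's axiom at an infinite cardinal $\kappa$, written $\MA(\kappa)$, in its topological form \cite[II.3.4]{Kunen}: in each nonempty ccc compact Hausdorff space, any $\kappa$ dense open sets have nonempty intersection. Applying this to closures of open sets shows that the intersection is then dense.

\begin{Thm}\label{MAThm}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\MA(\kappa)$ holds.
\item[(b)] Every inner quasidiagonal C*-algebra $D$ of density at most $\kappa$ for which $P(D)$ is ccc in the weak* topology has a separating family of quasidiagonal irreducible representations.
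\item[(c)] Statement {\rm(b)} holds for C*-algebras of type I.
\end{enumerate}
\end{Thm}

For $\kappa=\aleph_0$, (a) is Baire's theorem and (b) is the theorem of \cite{BK3}. For $\kappa=\aleph_1$, the three statements are independent of ZFC. The density assertion in the following lemma is a version of \cite[4.1, 4.2]{BK3} for states, which needs no separability.

\begin{Lem}\label{opendense}
Let $D$ be inner quasidiagonal, let $F\subseteq D$ be a finite set of self-adjoint elements, and let $0<\epsilon<1$. Let $U(F,\epsilon)$ be the set of $\phi\in P(D)$ for which there is a finite-rank projection $P$ on $\cH_\phi$ with
$$\|\zeta_\phi-P\zeta_\phi\|<\epsilon\quad\text{and}\quad\|[P,\pi_\phi(a)]\|<\epsilon\qquad(a\in F).$$
Then $U(F,\epsilon)$ is open and dense in $P(D)$.
\end{Lem}

\begin{proof}
Suppose that $P$ witnesses $\phi\in U(F,\epsilon)$. By Kadison transitivity, its range has an orthonormal basis of the form $\pi_\phi(b_1)\zeta_\phi,\dots,\pi_\phi(b_r)\zeta_\phi$. For $\psi$ near $\phi$, the vectors $\pi_\psi(b_i)\zeta_\psi$ are linearly independent; let $P_\psi$ be the projection onto their span. The numbers
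$$\|\zeta_\psi-P_\psi\zeta_\psi\|\quad\text{and}\quad\|[P_\psi,\pi_\psi(a)]\|=\|(1-P_\psi)\pi_\psi(a)P_\psi\|$$
depend continuously on the inner products among the finitely many vectors $\zeta_\psi$, $\pi_\psi(b_i)\zeta_\psi$ and $\pi_\psi(ab_i)\zeta_\psi$. So they depend continuously on $\psi$, and $U(F,\epsilon)$ is open.

Let $h\in D$ be positive of norm one, and let $0<\eta<\epsilon$. Apply Definition \ref{IQD} to $F\cup\{h\}$ and $\eta$, obtaining $\pi$ and $P$. We may assume that $\pi$ is nondegenerate. The finite-dimensional algebra $P\pi(D)''P$ has a minimal projection $p$ with $p\pi(h)p=\|P\pi(h)P\|\,p$. Since $p$ is minimal in $\pi(D)''$, a unit vector $\zeta$ in its range defines a pure state $\psi$, and $\psi(h)>1-\eta$. The cyclic subspace generated by $\zeta$ is invariant under $P$, because $P\in\pi(D)''$, and $P\zeta=\zeta$. The restriction of $P$ to this subspace shows that $\psi\in U(F,\epsilon)$. Density now follows from \ref{facts}(ii).
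\end{proof}

\begin{proof}[Proof of Theorem \ref{MAThm}]
(a) $\Rightarrow$ (b). Let $D\neq0$ be as in (b), and let $\cD$ be a dense set of at most $\kappa$ self-adjoint contractions in the self-adjoint part of the unit ball of $D$. The weak* closure $\Omega$ of $P(D)$ in $D^*$ is compact and ccc.

For $a\in\cD$ and $k\geq2$, let $O(a,k)$ be the set of $\psi\in\Omega$ for which there are a positive contraction $h$ and a $\lambda\in[-1,1]$ with
$$\psi(h)>1-1/k\quad\text{and}\quad\|hah-\lambda h^2\|<1/k.$$
This set is open, and it contains $P(D)$ by \ref{facts}(i). We claim that a functional $\psi$ in all the $O(a,k)$ is a pure state. It is positive and has norm one. If it is the average of states $\psi_1$ and $\psi_2$, then $\psi_i(h)>1-2/k$ for $h$ as above, so \eqref{est} gives
$$|\psi_1(a)-\psi_2(a)|\leq 2/k+8\sqrt{2/k}.$$
As $a$ and $k$ are arbitrary, $\psi_1=\psi_2$.

By Lemma \ref{opendense}, each $U(F,1/k)$, for $F\subseteq\cD$ finite and $k\geq2$, is the intersection of $P(D)$ with a dense open subset of $\Omega$. By $\MA(\kappa)$, these open sets and the $O(a,k)$ have dense intersection. So the pure states lying in every $U(F,1/k)$ are dense in $P(D)$, and their GNS representations form a separating family. Let $\phi$ be one of these states, and let $P_{F,k}$ witness $\phi\in U(F,1/k)$. The net $(P_{F,k})$ asymptotically commutes with each element of $\pi_\phi(D)$, and $P_{F,k}\zeta_\phi\to\zeta_\phi$. Since $\zeta_\phi$ is cyclic, $P_{F,k}\to1$ strongly. Thus $\pi_\phi$ is quasidiagonal.

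(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). Suppose that $\MA(\kappa)$ fails. Then some nonempty ccc compact Hausdorff space $Y$ has dense open sets $U_\alpha$, $\alpha<\kappa$, with empty intersection. A maximal disjoint family of nonempty cozero subsets of $U_\alpha$ is countable, and its union is a dense cozero set. So there are continuous functions $f_\alpha:Y\to[0,1]$ whose zero sets are nowhere dense and cover $Y$.

Let $X\subseteq[0,1]^\kappa$ be the image of $Y$ under $(f_\alpha)_{\alpha<\kappa}$, and let $g_\alpha$ be the coordinate functions on $X$. Then $X$ is compact and ccc, and has weight at most $\kappa$. The set where $g_\alpha>0$ is the image of a dense subset of $Y$, so \eqref{cover} holds. The algebra $E$ of Section 5 has density at most $\kappa$. By Proposition \ref{field}, it is inner quasidiagonal and of type I, and its quasidiagonal irreducible representations do not separate its points.

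It remains to check that $P(E)$ is ccc. Let $\Sigma$ be the unit sphere of $\ell^2$. The map
$$X\times\Sigma\to P(E),\qquad(x,\zeta)\mapsto\langle\pi_x(\,\cdot\,)\zeta,\zeta\rangle,$$
is continuous, and its range is dense by \ref{facts}(ii). The product of a ccc space and a separable space is ccc. Hence $P(E)$ is ccc, and (c) fails.
\end{proof}

\end{document}
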